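# The algebraic rank of graph divisors: matroids of every rank and the exact dependence on the field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Len proved that the algebraic rank of a divisor on a graph detects realizability of simple matroids of rank 3. We prove such a theorem for matroids of every rank, with an exact formula for the algebraic rank and with lifting over every complete discrete valuation ring with algebraically closed residue field. We then determine all the ways in which the algebraic rank and the uniform algebraic rank can depend on the ground field.

## 1. Introduction

Graphs are finite, loopless and unweighted, and may have multiple edges. They are connected, except for auxiliary graphs called $H$. The field $k$ is algebraically closed. A *curve for $G$* is a nodal curve $X$ over $k$ with dual graph $G$ and components $X_v\cong\mathbb P^1$.

Let $h(X,D)$ be the maximum of $h^0(X,L)$ over line bundles $L$ of multidegree $D$. Caporaso's *algebraic rank* [Cap] and the *uniform algebraic rank* of Barbosa, Christ and Melo [BCM] are
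$$r^{\rm alg}_k(D)=\max_X\min_{E\sim D}h(X,E)-1,\qquad r^{\rm ALG}_k(D)=\min_{E\sim D}\max_X h(X,E)-1 .$$

Let $R$ be a complete discrete valuation ring with residue field $k$. A *smoothing* of $X$ is a regular, flat, projective $R$-scheme with special fibre $X$ and smooth generic fibre. Let $r^{\rm lift}_R(D)$ be the largest rank, on the generic fibre, of a line bundle of multidegree $D$ on a smoothing of a curve for $G$. Writing $r_G$ for the Baker–Norine rank, we have
$$r^{\rm lift}_R(D)\le r^{\rm alg}_k(D)\le r^{\rm ALG}_k(D)\le r_G(D).\tag{1}$$
The first inequality follows by twisting with components of the special fibre and using semicontinuity. The other two are in [BCM, Theorem A], which refines [CLM]. The divisor is *smoothable over $R$* if $r_R^{\rm lift}(D)=r_G(D)$.

### Previous results

Cartwright [Car] attached a divisor of rank 2 to each simple matroid of rank 3, and showed that it is smoothable over $k[[t]]$ exactly when the matroid is realizable over $k$. In mixed characteristic he obtained separate necessary and sufficient conditions. He asked whether matroids of higher rank can be encoded in a similar way.

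Len [Len] proved that Cartwright's divisor has algebraic rank 2 over $k$ exactly when the matroid is realizable over $k$. Hence the algebraic rank can depend on the field.

Barbosa, Christ and Melo gave a weighted graph on which $r^{\rm alg}\le1$ and $r^{\rm ALG}\ge2$. Chang et al. [CD+] extended Cartwright's obstruction to arbitrary edge lengths. They also obtained every loopless matroid as a local matroid of a tropical linear series. That result obstructs the lifting of a chosen subseries, rather than of a divisor with its rank.

To my knowledge, Len's theorem has remained the strongest result on the field dependence of the algebraic rank.

### New results

For a matroid $M$, let $q_k(M)$ be the largest rank of a quotient of $M$ that is realizable over $k$.

**Theorem A.** *For every loopless matroid $M$ of rank $r+1\geq 1$ there are an explicit simple bipartite graph $G$ and an effective divisor $D$ with $r_G(D)=r$ such that, for all $k$ and $R$ as above,*
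$$r^{\rm lift}_R(D)=r^{\rm alg}_k(D)=r^{\rm ALG}_k(D)=q_k(M)-1 .$$
*In particular, the following are equivalent: $M$ is realizable over $k$; $D$ has algebraic rank $r$ over $k$; $D$ is smoothable over $R$.*

This answers Cartwright's question, and includes mixed characteristic. The graph is built from circuits, so in rank 3 it differs from the graph used by Cartwright and Len.

Let $\mathrm{Ch}=\{0,2,3,5,\dots\}$ be the set of characteristics.

**Theorem B.** *The ranks $r^{\rm alg}_k(D)$ and $r^{\rm ALG}_k(D)$ of an effective divisor depend on $k$ only through its characteristic. Given $\alpha,\beta:\mathrm{Ch}\to\mathbb Z_{\ge0}$, there is an effective divisor $D$ on a graph $G$ with*
$$r^{\rm alg}_k(D)=\alpha(\operatorname{char}k),\qquad r^{\rm ALG}_k(D)=\beta(\operatorname{char}k)\qquad\text{for all }k$$
*if and only if the following conditions hold:*

1. *$\alpha\le\beta$;*
2. *$\alpha(p)=\alpha(0)$ and $\beta(p)=\beta(0)$ for all but finitely many primes $p$;*
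3. *$\beta$ is identically zero or nowhere zero.*

*When they hold, one can take $r_G(D)=\max\beta$.*

If $D$ is not equivalent to an effective divisor, both ranks are $-1$ by (1). So the classification is complete.

For example, for every $r\ge1$ and every prime $p$, some divisor of Baker–Norine rank $r$ has algebraic rank $r$ in characteristic $p$ and algebraic rank $0$ in all other characteristics. Thus the dependence on the field is unbounded, and it already occurs in rank one. The difference $r^{\rm ALG}-r^{\rm alg}$ is also unbounded.

## 2. Configurations and burning

We write $\Delta f(v)=\sum_{vw}(f(v)-f(w))$, summing over the edges at $v$. The divisors equivalent to $D$ are the $D+\Delta f$ with $f$ integer valued. A vertex is *chipless* if $D(v)=0$.

Let $U$ be a finite-dimensional $k$-vector space. A *configuration* of multidegree $D$ on $X$ is a family of $U$-valued forms
$$\phi_v\in H^0(X_v,\mathcal O(D(v)))\otimes U$$
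such that, at each node, the two values differ by a nonzero scalar. Both values may be zero. At a chipless vertex, $\phi_v$ is just a vector. The *rank* of $\phi$ is the dimension of the span of all its values. Linear maps $U\to U'$ take configurations to configurations.

If $\phi$ spans $U$, the scalars at the nodes define a line bundle $L$ of multidegree $D$ with $U^*\subseteq H^0(X,L)$. Conversely, every space of sections gives a configuration. Hence **$h(X,D)$ is the largest rank of a configuration of multidegree $D$.**

For effective $D$ we use Dhar's burning process. Start with a set $B$ of burnt vertices, and burn $v$ whenever more than $D(v)$ edges join it to burnt vertices.

**Lemma 2.1.** *Let $D$ be effective.*

*(a) If $B$ burns $v$, the values of any configuration on $X_v$ lie in the span of its values on the $X_b$, $b\in B$.*

*(b) If $B$ burns $G$, $D+\Delta f\ge0$ and $\min f=0$, then $f$ vanishes somewhere on $B$.*

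*(c) If $B$ is chipless and burns $G$, then $r_G(D)<|B|$.*

*Proof.* (a) Divide $U$ by that span. A form of degree $D(v)$ with more than $D(v)$ zeros is zero.

(b) If $f(v)=0$, at most $D(v)$ edges join $v$ to $\{f>0\}$. So a fire started in $\{f>0\}$ stays there.

(c) Suppose $D-\sum_{b\in B}b+\Delta f\ge0$ with $\min f=0$. By (b), $f(b)=0$ for some $b\in B$. The coefficient of that $b$ is then negative, a contradiction. ∎

The next lemma is a version of [BCM, Theorem D].

**Lemma 2.2.** *If $E$ is equivalent to an effective divisor, there is an effective $E'\sim E$ with $h(X,E')\le h(X,E)$ for all $X$. So for effective $D$, the minima defining both algebraic ranks may be taken over effective divisors.*

*Proof.* Choose $f\ge0$ with $E+\Delta f\ge0$. If $E(v)<0$, then $f(v)\ge1$. Put $E_1=E+\Delta 1_v$. By induction on $\sum f$, it suffices to show $h(X,E_1)\le h(X,E)$.

Let $\phi$ have multidegree $E_1$. Since $E_1(v)<\operatorname{val}(v)$, the values of $\phi_v$ lie in the span of the values on the other components. Replace $\phi_v$ by $0$, and multiply each other $\phi_w$ by the form cutting out $X_w\cap X_v$. This gives a configuration of multidegree $E$ with the same rank. ∎

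## 3. A smoothing theorem

A *chord* between two distinct vertices is a new vertex carrying one chip, joined by one edge to each of them. Every configuration extends over a chord by linear interpolation.

We show that enough chords remove all obstructions to smoothing a linear series. The idea of killing obstructions by attaching rational curves is familiar from [GHS].

Let $H$ be a graph, $\Pi$ a set of pairs of distinct vertices, and $\Sigma$ the union of these pairs. Fix integers $d\ge0$ and $K>(d+1)^2$. Form $G$ by adding $K$ chords for each pair in $\Pi$, and assume that $G$ is connected.

Let $Y$ be a curve for $H$. Call a curve $X\supseteq Y$ for $G$ *general* if, for each $\{v,w\}\in\Pi$, no nonzero form of bidegree $(d,d)$ on $X_v\times X_w$ vanishes at $K-1$ of the $K$ pairs of attaching points. Every $Y$ lies in a general $X$, because $(d+1)^2$ general points impose independent conditions on these forms.

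**Proposition 3.1.** *Let $X\supseteq Y$ be general. Let $L$ be a line bundle on $Y$, let $V\subseteq H^0(Y,L)$, and put $W=H^0(Y,\omega_Y\otimes L^{-1})$. Assume:*

*(i) $0\le\deg L|_{X_v}\le d$ and $\operatorname{val}_H(v)\le d$ for $v\in\Sigma$;*

*(ii) an element of $W$ vanishing on all $X_v$, $v\in\Sigma$, is zero;*

*(iii) for each $v\in\Sigma$, either $W$ vanishes on $X_v$, or $V$ injects into $\bigoplus_{\{v,w\}\in\Pi}H^0(X_w,L)$.*

*Let $D$ be the multidegree of $L$, extended by one chip on each chord. Then, for every $R$, some smoothing of $X$ carries a line bundle of multidegree $D$ with $h^0\ge\dim V$ on the generic fibre. In particular, $h(X,E)\ge\dim V$ for all $E\sim D$.*

*Proof.* Extend $L$ to $X$ with degree 1 on each chord. Sections extend uniquely over chords, so $H^0(X,L)=H^0(Y,L)$. The bundle $\omega_X\otimes L^{-1}$ has degree $-1$ on each chord, so its space of sections is $W$. By duality,
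$$\operatorname{Hom}(V,H^1(X,L))=(V\otimes W)^*.$$

*Step 1: a spanning set.* A chord attached at $x,y\in Y$ gives two functionals on $V\otimes W$, defined up to scalars:
$$s\otimes\omega\mapsto s(y)\omega(x),\qquad s\otimes\omega\mapsto s(x)\omega(y).\tag{2}$$
We claim that these span $(V\otimes W)^*$, even if any one chord is omitted.

Suppose they kill $\tau=\sum s_i\otimes\omega_i$, where the $s_i$ form a basis of $V$. By (i) and generality, $\tau$ vanishes on $X_w\times X_v$ whenever $\{v,w\}\in\Pi$. By (iii), every $\omega_i$ vanishes on every $X_v$ with $v\in\Sigma$. By (ii), $\tau=0$.

*Step 2: a family.* Let $\varpi$ be a uniformizer of $R$. Put $\Lambda=R[[z_q]]$, with one variable for each node $q$ of $X$, and let $\mathfrak m$ be its maximal ideal.

Identify a neighbourhood of each node with an open subset of $\{\xi\eta=0\}$, and trivialize $L$ there. If the $\eta$-branch is a chord, put $\eta=\infty$ at the other end of the chord, and trivialize $L$ on that branch by a section vanishing at that end.

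Over $\Lambda/(\varpi,\mathfrak m^2)$, deform each neighbourhood to $\xi\eta=z_q$, with the trivial line bundle. Glue it to the constant deformation of $(X^{\rm sm},L)$, using $\xi$ on one branch and $\eta$ on the other.

Deformations of nodal curves are unobstructed [DM, §1], and line bundles extend because $H^2(X,\mathcal O_X)=0$. So this deformation lifts compatibly to all $\Lambda/\mathfrak m^i$. An ample bundle lifts as well. Grothendieck's existence theorem therefore gives a flat projective family over $\Lambda$ with a line bundle $\mathcal L$ extending $L$.

The formal equation of this family at $q$ can be written $\xi\eta=\zeta_q$, with $\zeta_q\equiv z_q$ modulo $(\varpi,\mathfrak m^2)$. Taking the $\zeta_q$ as new coordinates, we may assume $\zeta_q=z_q$.

*Step 3: the obstruction.* By [Mum, §5], the cohomology of $\mathcal L$ after any base change is computed by a map of finite free modules $\Phi:\Lambda^{h^0}\to\Lambda^{h^1}$. We may take $\Phi\equiv0\pmod{\mathfrak m}$, so that $h^i=h^i(X,L)$. Write
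$$\Phi\equiv\varpi\theta_0+\sum_q z_q\theta_q\pmod{\mathfrak m^2}.$$
Then $\theta_q:H^0(X,L)\to H^1(X,L)$ is the obstruction to extending a section in the first-order direction $z_q=\epsilon$.

Let $q=x$ be one end of a chord, with other end $y$. A section $s$ is a function $s(\xi)$ on the branch in $Y$, and equals $s(x)+s(y)\eta$ on the chord. Near $q$ it lifts to $s(\xi)+s(y)\eta$ on $\xi\eta=\epsilon$.

This lift differs from the constant extension by $\epsilon\,s(y)/\xi$ on the first branch, and by $\epsilon\,s'(x)/\eta$ on the second. These differences form a Čech cocycle for $\theta_q(s)$. Its pairing with $\omega\in W$ is the sum of the residues on the two branches. Since $\omega$ vanishes on the chord and is regular at $x$ on $Y$, the pairing is $\pm s(y)\omega(x)$.

So the functionals (2) occur among the $\theta_q|_V$. By Step 1, the $\theta_q|_V$ span $\operatorname{Hom}(V,H^1(X,L))$, even if any one node is omitted.

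*Step 4: solving the equations.* Lift $V$ to a direct summand $\widetilde V\subseteq R^{h^0}$, substitute $z_q=\varpi t_q$, and consider
$$\varpi^{-1}\Phi(\varpi t)|_{\widetilde V}=0.\tag{3}$$
These are power series over $R$ whose coefficients tend to zero. Modulo $\varpi$ they form the affine-linear system $(\theta_0+\sum t_q\theta_q)|_V=0$.

By Step 3, its linear part is surjective, and no coordinate $t_q$ is constant on its solution space. Since $k$ is infinite, it has a solution with every $t_q\ne0$. Hensel's lemma lifts this to a solution of (3) with every $t_q\in R^\times$.

Pull the family back along this $R$-point. Each node has equation $\xi\eta=\text{unit}\cdot\varpi$, so we obtain a smoothing. The kernel of $\Phi$ contains $\widetilde V$, which gives the required sections. The last assertion follows by twisting and semicontinuity. ∎

## 4. Proof of Theorem A

Let $M$ have ground set $S$ and rank function $\rho_M$. A matroid $Q$ on $S$ is a *quotient* of $M$ if
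$$\rho_Q(B)-\rho_Q(A)\le\rho_M(B)-\rho_M(A)\qquad\text{for all }A\subseteq B\subseteq S.$$
It is equivalent to require that every flat of $Q$ be a flat of $M$, or that every circuit of $M$ be a union of circuits of $Q$ [Ox, §7.3]. The inequality shows that a quotient of the same rank as $M$ equals $M$. So $q_k(M)=r+1$ exactly when $M$ is realizable over $k$.

Let $H_M$ be the incidence graph of the elements and circuits of $M$. Put no chips on the elements and $|C|-2$ chips on each circuit $C$. The next lemma is a form of the relation between circuit patterns and realizability in [DSS, §7].

**Lemma 4.1.** *Every basis of $M$ burns $H_M$. On any curve for $H_M$, vectors $(\phi_e)_{e\in S}$ extend to a configuration if and only if their matroid is a quotient of $M$.*

*Proof.* A basis burns its fundamental circuits, hence all elements, hence all circuits.

The evaluations of forms of degree $|C|-2$ at $|C|$ distinct points satisfy exactly one linear relation, and all its coefficients are nonzero. So the vectors extend exactly when every circuit of $M$ is the support of a linear relation among them. Over an infinite field, the supports of linear relations are precisely the unions of circuits of the matroid of the vectors. ∎

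**The graph.** Let $d$ be the number of vertices of $H_M$, and put $K=(d+1)^2+1$. Define $(G,D)$ by adding $K$ chords between every two distinct elements. This graph is simple, bipartite and connected.

**The algebraic and lifting ranks.** The elements burn $G$. Lemmas 2.1(a) and 4.1 give $h(X,D)\le q_k(M)$ for every $X$. Hence $r_k^{\rm ALG}(D)\le q_k(M)-1$.

Conversely, Lemma 4.1 gives a configuration of rank $q_k(M)$ on a curve for $H_M$. Apply Proposition 3.1 to the corresponding pair $(L,V)$.

- Condition (i) holds by the choice of $d$.
- Condition (ii) holds because $\omega_Y\otimes L^{-1}$ has degree 0 on each circuit component.
- For (iii), a coloop $e$ is isolated in $H_M$, so $W$ vanishes on $X_e$. For any other element $e$, the set $S\setminus\{e\}$ burns $H_M$.

(If $|S|=1$, then $W=0$ and there is nothing to check.) Thus $r_R^{\rm lift}(D)\ge q_k(M)-1$, and (1) gives the stated equalities.

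**The Baker–Norine rank.** A basis burns $G$, so $r_G(D)\le r$ by Lemma 2.1(c).

Let $Z$ be an effective divisor of degree $r$. For an element $e$, put $N(e)=\{e\}$. For a circuit or chord $v$, let $N(v)\subseteq S$ be its set of neighbours. In every case, proper subsets of $N(v)$ are independent, and $D(v)\ge\rho_M(N(v))-1$.

If $\rho$ is a matroid rank function and $\rho(N)>0$, its *principal truncation* at $N$ is
$$\rho'(A)=\min\{\rho(A),\ \rho(A\cup N)-1\}.$$
It is obtained by adding a point freely to the span of $N$ and contracting that point [Ox, §§7.2–7.3]. So it is a quotient whose rank is one less. If $\rho(N)=0$, put $\rho'=\rho$.

Starting from $M$, truncate $Z(v)$ times at $N(v)$, for each vertex $v$. The result has positive rank, so its set $F$ of loops is a proper subset of $S$.

Suppose $N(v)\not\subseteq F$. The quantity $\rho(N(v))-\rho(N(v)\cap F)$ never increases during the process, and its final value is positive. By the formula for $\rho'$, it drops by one at each truncation at $N(v)$. Its initial value is therefore at least $Z(v)+1$. This gives
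$$Z(v)+|N(v)\cap F|\le D(v)\qquad\text{whenever }N(v)\not\subseteq F.\tag{4}$$

Define $f=1$ on the elements of $F$, $f(v)=1+Z(v)$ on the circuits and chords with $N(v)\subseteq F$, and $f=0$ elsewhere. We check that $D+\Delta f\ge Z$.

- If $N(v)\not\subseteq F$, this is (4).
- A circuit or chord with $N(v)\subseteq F$ gains $Z(v)|N(v)|$ chips.
- An element $e\in F$ gains at least $K\ge r$ chips from the chords joining it to $S\setminus F$. It loses at most $r-Z(e)$ chips.

Hence $r_G(D)=r$. ∎

**Example.** Let $M$ be the projective geometry $PG(r,p)$, with $r\ge2$ and $p$ prime. It has the uniform matroid of rank 2 as a quotient. In a quotient of rank at least 3, three independent elements span a plane of $M$, and on that plane the quotient agrees with $M$. This plane is realizable only in characteristic $p$. So the algebraic and lifting ranks are $r$ in residue characteristic $p$, and $1$ otherwise.

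## 5. Necessity in Theorem B

Let $D$ be effective. Condition 1 follows from (1).

**Condition 2.** Only finitely many effective divisors are equivalent to $D$. For each such $E$, the condition $h(X,E)\ge s$ asks for a solution of finitely many polynomial equations and inequations over $\mathbb Z$. These involve the positions of the nodes, the coefficients of the forms, and the gluing scalars.

By Lemma 2.2, the statements $r_k^{\rm alg}(D)\ge s$ and $r_k^{\rm ALG}(D)\ge s$ are therefore first-order sentences about $k$. By the Lefschetz principle, the truth of such a sentence depends only on the characteristic, and is the same in characteristic 0 as in all large characteristics. By (1), only finitely many $s$ matter.

**Condition 3.** By Lemma 2.2, it suffices to show that if an effective multidegree $E$ admits a configuration of rank 2 over $k$, then it admits one over any other algebraically closed field $k'$. The curve is allowed to change.

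Let $\phi$ span $k^2$. Call a node a *base node* if the values there are zero. Label every other node by its value in $\mathbb P^1(k)$. Label each component on which $\phi$ has rank 1 in the same way.

Let $m_v$ be $E(v)$ minus the number of base nodes on $X_v$. If $\phi_v\ne0$, then $m_v\ge0$. If $\phi_v$ has rank 2, then $m_v\ge1$, and each label occurs at most $m_v$ times on $X_v$.

For each component of rank 2, choose a separable map $\psi_v:\mathbb P^1_{k'}\to\mathbb P^1_{k'}$ of degree $m_v$. Send the finitely many labels injectively into $\mathbb P^1(k')$, avoiding all branch points. On such a component, place the labelled nodes at distinct points of the corresponding fibres of $\psi_v$. Place all remaining nodes, on all components, at arbitrary distinct unused points.

On a component of rank 2, take the pair of forms defining $\psi_v$. On a component of rank 1, take a vector representing its new label, times a form of degree $m_v$ vanishing at no node. In both cases, multiply by the form cutting out the base nodes. Take zero on the remaining components. The result is a configuration of rank 2 and multidegree $E$ over $k'$. ∎

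## 6. Switches

Caporaso's rank uses one curve for all representatives of a class. We now build classes whose representatives impose different prescribed conditions on that curve.

Let $D_H$ be an effective divisor on a graph $H$. Let $b_1,\dots,b_n$, with $n\ge2$, be chipless vertices that burn $H$. A *test* is a set of pairs of chipless vertices. A configuration *passes* the test if $\phi_v,\phi_w$ are linearly dependent for each of its pairs $\{v,w\}$.

Fix tests $\mathcal T_1,\dots,\mathcal T_m$, with $m\ge1$. For a curve $Y$ for $H$ and $I\subseteq\{1,\dots,m\}$, let $h_I(Y)$ be the largest rank of a configuration of multidegree $D_H$ that passes $\mathcal T_j$ for all $j\in I$. Note that $h_I(Y)\le n$.

**Proposition 6.1.** *There is an effective divisor $D$ on a graph $G$, with $r_G(D)\le n-1$, such that for every $k$*
$$\max_Y\min_{|I|<n}h_I(Y)\ \le\ r^{\rm alg}_k(D)+1\ \le\ \max\Big\{1,\ \max_Y\min_j h_{\{j\}}(Y)\Big\},\tag{5}$$
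$$\min_{|I|<n}\max_Y h_I(Y)\ \le\ r^{\rm ALG}_k(D)+1\ \le\ \max_Y h_\emptyset(Y).\tag{6}$$

### Construction

Add a vertex $o$ with $n^2-1$ chips, joined to each $b_i$ by $n$ edges. Put $A=V(H)\cup\{o\}$.

For each $j$, let $\mathcal S_j$ consist of the pairs in $\mathcal T_j$ and the singletons $\{b_1\},\dots,\{b_n\}$. Put $c_j=|\mathcal S_j|+1$. The *switch* $B_j$ consists of the following new chipless vertices:

- a vertex $w_j$, joined to $o$ by one edge;
- for each $P\in\mathcal S_j$, a vertex $x_P$, joined to $w_j$ by one edge;
- for each $P\in\mathcal S_j$ and $v\in P$, a vertex $u_{P,v}$, joined to $x_P$ by two edges.

Different switches are disjoint. Add one chord between $u_{P,v}$ and $v$, and $c_j$ chords between $w_j$ and each $b_i$. Call these chords the *connectors* of $B_j$. This defines a graph and divisor $(G^\circ,D^\circ)$.

Let $d$ be $\deg D^\circ$ plus the number of edges of $G^\circ$, and put $K=(d+1)^2+1$. To obtain $(G,D)$, add $K$ *auxiliary* chords between every two vertices of $A$, and between every two vertices of the same switch. Let $\widehat B_j$ be $B_j$ together with its auxiliary chords.

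Put
$$D_I=D+\sum_{j\in I}\Delta 1_{\widehat B_j}.$$
Compared with $D$, the vertex $o$ loses $|I|$ chips. For $j\in I$, the connectors of $B_j$ become chipless, each $u_{P,v}$ has one chip, and $w_j$ has $nc_j+1$ chips. Nothing else changes.

### The upper bounds

Let $X$ be a curve for $G$, and let $Y$ be its subcurve for $H$. With respect to $D$, the $b_i$ burn $H$, then $o$, then all switches and chords. So $r_G(D)\le n-1$ and $h(X,D)\le h_\emptyset(Y)$. This proves the upper bound in (6).

Now let $\phi$ have multidegree $D_{\{j\}}$ and span $U$. Let $U_0$ be the span of the $\phi_{b_i}$. Fix $P\in\mathcal S_j$.

For each $v\in P$, the vertex $x_P$ burns $u_{P,v}$, then its connector, then $v$. Hence
$$\phi_v\in\langle\phi_{x_P}\rangle\qquad(v\in P).\tag{7}$$
In particular, $\phi|_Y$ passes $\mathcal T_j$.

The $b_i$ burn $A$, all other switches and all connectors. Together with $x_P$ they burn $w_j$, which then has $nc_j+2$ edges to burnt vertices, and after that all of $G$. So
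$$U=U_0+\langle\phi_{x_P}\rangle\qquad\text{for every }P\in\mathcal S_j .$$

If $U=U_0$, then $\dim U\le h_{\{j\}}(Y)$. Otherwise no $\phi_{x_P}$ lies in $U_0$. Then (7) with $P=\{b_i\}$ forces $\phi_{b_i}=0$ for all $i$, so $\dim U=1$. Thus $h(X,D_{\{j\}})\le\max\{1,h_{\{j\}}(Y)\}$, which proves the upper bound in (5).

### The lower bounds

Given $Y$, extend it arbitrarily to a curve for $G^\circ$. Attach the auxiliary chords generally, in the sense of Section 3, to obtain $X$. By Lemma 2.2, both lower bounds follow from this claim.

**Claim.** *For each effective $E\sim D$ there is a set $I$ with $|I|<n$, depending only on $E$, such that $h(X,E)\ge h_I(Y)$.*

Write $E=D+\Delta f$ with $\min f=0$. The vertex $o$ burns the $b_i$, and hence $G$. So $f(o)=0$ by Lemma 2.1(b).

Suppose $f(v)\ge2$ for some $v\in A$. Effectivity forces $f\ge1$ on all $K$ chords between $o$ and $v$. Then $E(o)\le D(o)-K<0$, a contradiction. Hence $f\le1$ on $A$.

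If $f$ vanishes at a chipless vertex, it vanishes at all its neighbours. Each switch is connected and chipless, so it is of one of two types:

- *inactive*: $f=0$ on $B_j$ and on all its neighbours;
- *active*: $f\ge1$ on all of $B_j$.

**Case 1: at least $n$ switches are active.** For an active switch $B_j$, consider $\widehat B_j$ together with its connectors. Let $Z_j$ be the subset on which $f$ attains its maximum $\mu\ge1$.

Consider an edge from $v\in Z_j$ to a vertex outside $Z_j$. At its other end $f<\mu$, except possibly when the edge joins a connector $v$ to $H$. In that case $f\le1\le\mu$ at the other end, and $D(v)=1$. So $E(v)$ is at least the number of edges at $v$ that leave $Z_j$.

For $v\in Z_j$, choose a form of degree $E(v)$ vanishing at the nodes of these edges and at no other node. Multiply it by a vector depending only on $j$, with these vectors linearly independent. Put zero on all other components. The $Z_j$ are disjoint, so this is a configuration of rank at least $n$. The claim holds with $I=\emptyset$.

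**Case 2: the set $I$ of active switches has fewer than $n$ elements.** For each $j\notin I$, collapse $\widehat B_j$ to one chipless vertex $\gamma_j$, deleting its internal edges. Call the resulting graph $\overline G$. Form a curve $\overline X$ for it by keeping the other components of $X$ with their node positions, and placing the nodes on the new components arbitrarily.

The divisors $D_I$ and $E$ induce divisors $\overline D_I$ and $\overline E$, which are zero at each $\gamma_j$ and unchanged elsewhere. They are equivalent, because $f$ vanishes on every collapsed set and on its neighbours.

A configuration of multidegree $\overline E$ gives one of multidegree $E$ with the same rank: put the vector $\phi_{\gamma_j}$ on all of $B_j$, and interpolate over its auxiliary chords. So it suffices to prove
$$h(\overline X,\overline E)\ge h_I(Y).\tag{8}$$

Take a configuration $\phi$ on $Y$ that passes the tests in $I$ and spans a space $U$ of dimension $h_I(Y)$. The $\phi_{b_i}$ span $U$. Let $Y'$ be $\overline X$ without its auxiliary chords. We extend $\phi$ to $Y'$, with multidegree $\overline D_I$. In this extension, "node" means a node of $Y'$.

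*The vertex $o$.* Let $g_l$ be the form of degree $n$ cutting out the nodes shared with $b_l$. Take
$$\phi_o=g\sum_i\phi_{b_i}\prod_{l\ne i}g_l ,$$
where $g$ has degree $n-1-|I|\ge0$ and vanishes at no node.

*Inactive switches.* Let $\phi_{\gamma_j}$ be the value of $\phi_o$ at the corresponding node. Interpolate over the connectors.

*Active switches.* Since $\phi$ passes $\mathcal T_j$, the span of $\{\phi_v:v\in P\}$ has dimension at most one. Let $\phi_{x_P}$ generate it. On a connector ending at $v\in V(H)$, put the constant $\phi_v$. On $u_{P,v}$, put $\phi_{x_P}$ times a linear form. Choose this form to be nonzero at the two nodes shared with $x_P$, and to vanish at the third node exactly when $\phi_v=0$.

On $w_j$, let $g'_l$ be the form of degree $c_j$ cutting out the nodes of the connectors to $b_l$. Take
$$\phi_{w_j}=\sum_i\phi_{b_i}\,a_i\prod_{l\ne i}g'_l,\qquad \deg a_i=c_j+1 .$$
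There are $c_j$ other nodes on this component. By prescribing the values of the $a_i$ there, we obtain any required vectors of $U$. A general choice subject to these prescriptions makes $a_i$ nonzero at the zeros of $g'_i$. This completes the extension.

We now check the hypotheses of Proposition 3.1 for $Y'\subseteq\overline X$. Here $\Sigma$ is the union of $A$ and the active switches.

- Condition (i) holds by the choice of $d$.
- For (ii), suppose $\omega\in W$ vanishes on $\Sigma$. It vanishes on the inactive connectors, where its degree is $-1$. On each remaining component it then vanishes at every node and has degree less than the valence. So $\omega=0$.
- For (iii), the values on $o$ span $U$, and so do the values on the $b_i$. In an active switch, the values on $w_j$ span $U$, and so do the values on the $x_{\{b_i\}}$. So $A$ and each active switch still span $U$ after any one vertex is removed.

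Proposition 3.1 gives (8). This proves the claim and Proposition 6.1. ∎

## 7. Sufficiency in Theorem B

Call $\Omega\subseteq\mathrm{Ch}$ *admissible* if it is a finite set of primes or the complement of one. We use two kinds of graphs to detect admissible sets.

### 7.1. Plane gadgets

We use the following consequence of Mnëv universality over $\mathbb Z$ ([Laf, Theorem 1.14], [Car, §5]): *for every nonempty admissible $\Omega$, there is a simple matroid $M$ of rank 3 that is realizable over $k$ exactly when $\operatorname{char}k\in\Omega$.*

The *plane gadget* for $\Omega$ is $H_M$ with its divisor and a chosen basis $b,b',b''$. This basis burns the gadget. By Lemma 4.1, the following hold on every curve for it.

- **(P1)** If a configuration has $\phi_b,\phi_{b'},\phi_{b''}$ independent, then $\operatorname{char}k\in\Omega$.
- **(P2)** If $\operatorname{char}k\in\Omega$, any values at $b,b',b''$ extend to a configuration.
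- **(P3)** In every characteristic, any such values with $\phi_{b''}=0$ extend.

For (P2), apply a linear map to a realization of $M$. For (P3), do the same with the principal truncation of $M$ at $\{b''\}$. It has rank 2, so it is realizable over $k$.

### 7.2. Line gadgets

A *system* consists of finitely many *lines*, each with a finite set of at least four *marks*, and a nonempty finite set of *links*. A link is a pair of ordered quadruples, each consisting of distinct marks of one line. We regard the links as the edges of a multigraph on the lines.

A *placement* embeds the marks of each line in $\mathbb P^1(k)$. It *satisfies* a link if the two quadruples have the same cross-ratio.

**Lemma 7.1.** *For every admissible $\Omega$ and every $n\ge2$, there is a system such that:*

*(a) some placement over $k$ satisfies all links if and only if $\operatorname{char}k\in\Omega$;*

*(b) any set of fewer than $n$ links is a forest, and over every $k$ some placement satisfies it.*

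*Proof.* We encode arithmetic by cross-ratios, in the spirit of von Staudt. A variable $x\in k\setminus\{0,1\}$ is a line with four marks, normalized as $(\infty,0,1,x)$.

- The equation $x=y$ is one link.
- The equation $y=1-x$ links $(\infty,1,0,x)$ to $(\infty,0,1,y)$.
- For $z=xy$, take a new line with marks $m_1,\dots,m_5$. Link $(m_1,m_2,m_3,m_4)$ to $x$, $(m_1,m_2,m_4,m_5)$ to $y$, and $(m_1,m_2,m_3,m_5)$ to $z$. These links hold exactly when $z=xy$ and the marks normalize to $(\infty,0,1,x,z)$. The five points are then distinct because $y\ne1$.
- The equation $z=x+y$ is expressed by $x=zx'$, $y=zy'$ and $y'=1-x'$. When it holds, $x/z$ and $y/z$ lie outside $\{0,1\}$.

Let $N\geq1$ be the product of the primes in the finite set that defines $\Omega$. Impose $x_{i+1}=x_i+t$ for $0\le i<N$. Adding the equation $x_N=x_0$ gives a system that is solvable exactly when $N=0$ in $k$. Adding $x_N=x_0+t'$ instead gives one that is solvable exactly when $N\ne0$ in $k$. In each solvable case, take $t$ and $x_0$ general. This proves (a).

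Now replace each link by a chain of $n$ links through new lines with four marks. This preserves (a), and every cycle now has at least $n$ links. A forest of links can be satisfied one line at a time, since each new line has at most one prescribed cross-ratio. ∎

The *line gadget* for $(\Omega,n)$ has two chipless vertices $b,b'$ and, for each line $\lambda$ of this system, the following vertices:

- a vertex $\lambda$ with one chip;
- a chipless vertex for each mark, joined to $\lambda$ by one edge;
- two trivalent vertices with one chip each, adjacent to $b,b',y$ and to $b,y,y'$ respectively, where $y,y'$ are two chosen marks of $\lambda$.

The pair $b,b'$ burns the gadget, and each pair $y,y'$ burns $b$ and $b'$. The nodes on the components $X_\lambda$ define a placement, and every placement arises from a curve. The *test of a link* consists of its four pairs of corresponding marks.

- **(L1)** If a configuration has $\phi_b,\phi_{b'}$ independent and passes the test of a link, then the placement satisfies that link.
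- **(L2)** If the placement satisfies a set $J$ of fewer than $n$ links, then any independent $\phi_b,\phi_{b'}$ extend to a configuration passing the tests of $J$.
- **(L3)** On every curve, any values $\phi_b,\phi_{b'}$ with $\phi_{b'}=0$ extend to a configuration passing all tests.

For (L1), each pair $\phi_y,\phi_{y'}$ spans $\langle\phi_b,\phi_{b'}\rangle$ by Lemma 2.1(a). So each $\phi_\lambda$ is an isomorphism onto the projective line $\ell$ of this space. The test says that the two quadruples have the same image in $\ell$.

For (L2), use the fact that $J$ is a forest to choose isomorphisms $X_\lambda\to\ell$ that match the linked quadruples. Compose them all with one general automorphism of $\ell$, so that no mark maps to $[\phi_b]$ or $[\phi_{b'}]$. Each trivalent component must then send its nodes to three distinct points of $\ell$, which a map of degree one can do.

For (L3), put $\phi_b$ on every mark. On each vertex with one chip, put $\phi_b$ times a linear form that vanishes at the node shared with $b'$, if there is one, and at no other node. All values lie in $\langle\phi_b\rangle$, so all tests are passed.

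### 7.3. Completion of the proof

Let $\alpha,\beta$ satisfy conditions 1–3. If $\beta=0$, take the zero divisor on a single vertex. Otherwise $\beta\ge1$ everywhere. Put $n=\max\beta+1$, and for $1\le j\le n$ put
$$\Omega_j=\{p:\alpha(p)+1\ge j\},\qquad \Omega'_j=\{p:\beta(p)+1\ge j\}.$$
These sets are admissible by condition 2, and each $\Omega_j'$ is nonempty.

Build $H$ from chipless vertices $b_1,\dots,b_n$ by attaching:

- a line gadget for $(\Omega_j,n)$ at $(b,b')=(b_i,b_j)$, for each $i<j$;
- a plane gadget for $\Omega'_l$ at $(b,b',b'')=(b_i,b_j,b_l)$, for each $i<j<l$.

The gadgets are otherwise disjoint, and the $b_i$ burn $H$. For each way of choosing one link in every line gadget, take the union of the tests of the chosen links. Let $(G,D)$ be given by Proposition 6.1 for this list of tests. Fix $k$, of characteristic $p$.

**Upper bound for $r^{\rm ALG}$.** Suppose a configuration on a curve for $H$ has rank greater than $\beta(p)+1\ge2$. Then some triple $\phi_{b_i},\phi_{b_j},\phi_{b_l}$ is independent, with $i<j<l$ and $l>\beta(p)+1$. This contradicts (P1). By (6), $r_k^{\rm ALG}(D)\le\beta(p)$.

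**Upper bound for $r^{\rm alg}$.** Fix $Y$. In each line gadget with $j>\alpha(p)+1$, some link is not satisfied, by Lemma 7.1(a). Choose such a link in each of these gadgets, and any link in the others.

By (L1), a configuration passing the resulting test has $\phi_{b_i},\phi_{b_j}$ dependent whenever $i<j$ and $j>\alpha(p)+1$. Its rank is therefore at most $\alpha(p)+1$. By (5), $r_k^{\rm alg}(D)\le\alpha(p)$.

**Lower bounds.** Let $1\le\nu\le\beta(p)+1$. Take $\phi_{b_1},\dots,\phi_{b_\nu}$ independent, and put $\phi_{b_j}=0$ for $j>\nu$.

By (P2) and (P3), these values extend over all plane gadgets. By (L3), they extend over the line gadgets with $j>\nu$, passing all tests there. A set $I$ of fewer than $n$ tests involves fewer than $n$ links in each gadget. So (L2) gives $h_I(Y)\ge\nu$, provided that $Y$ satisfies the links involved in $I$ in every line gadget with $j\le\nu$.

For $\nu=\alpha(p)+1$, Lemma 7.1(a) gives a single $Y$ that works for all $I$. By (5), $r_k^{\rm alg}(D)\ge\alpha(p)$.

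For $\nu=\beta(p)+1$, Lemma 7.1(b) gives a suitable $Y$ for each $I$. By (6), $r_k^{\rm ALG}(D)\ge\beta(p)$.

Finally, (1) and Proposition 6.1 give $\max\beta\le r_G(D)\le n-1=\max\beta$. This proves Theorem B. ∎
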